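\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{Ramsey numbers of topological cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Hajnal considered the least integer $n=f(k,l)$ such that every red/blue colouring of the edges of $K_n$ contains a blue subdivision of $K_k$ or a red subdivision of $K_l$. We determine this function asymptotically whenever $k$ and $l$ tend to infinity, with no restriction on their ratio. In particular, $f(k,k)=(1/4+o(1))k^2$. For $l\ge k$, colouring all edges independently with the same probability is asymptotically optimal precisely when $l\le(\sqrt2+o(1))k$. Beyond this point the optimal construction changes infinitely many times.
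\end{abstract}

\maketitle

\section{Introduction}

In 1964, Erd\H{o}s and Hajnal~\cite{EH} studied a version of Ramsey's problem in which complete graphs are replaced by their subdivisions.\footnote{Graphs are finite and simple. A \emph{$TK_k$}, or \emph{topological clique} of order $k$, consists of $k$ \emph{branch vertices} and internally disjoint paths joining each pair of them. A \emph{colouring} always means a red/blue colouring of the edges of a complete graph.} Let $f(k,l)$ be the least $n$ such that every colouring of $K_n$ contains a blue $TK_k$ or a red $TK_l$. They showed that $f(k,k)$ has order $k^2$. To our knowledge the following question has remained open since, even for $k=l$.

\begin{que}\label{que}
What is the asymptotic value of $f(k,l)$ as $k,l\to\infty$?
\end{que}

The known lower bound comes from random graphs. Each non-adjacent pair of branch vertices requires an additional vertex of its own, which is the observation behind the theorem of Erd\H{o}s and Fajtlowicz~\cite{EF} that almost all graphs violate Haj\'os' conjecture. Bollob\'as and Catlin~\cite{BC} proved that the largest topological clique in $G(n,p)$ has order $(1+o(1))\sqrt{2n/(1-p)}$ with high probability. Hence $f(k,k)\ge(1/4-o(1))k^2$.

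Upper bounds can be obtained from the denser colour class. Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} showed that average degree of order $k^2$ forces a $TK_k$. K\"uhn and Osthus~\cite{KO} proved that average degree $(10/23+o(1))k^2$ suffices, which gives $f(k,k)\le(20/23+o(1))k^2$. The optimal constant in their theorem is unknown, but by an example of {\L}uczak (see~\cite{KO}) it is at least $9/64$. This approach therefore cannot give a bound below $9k^2/32$.

Several neighbouring problems have also been investigated. Gutin, Kostochka and Toft~\cite{GKT} considered colouring and Nordhaus--Gaddum problems for topological cliques. Fox, Lee and Sudakov~\cite{FLS} bounded the Ramsey number of a topological clique against an ordinary clique. For complete minors, the asymptotics of the diagonal Ramsey number were recently found by Axenovich and Steiner~\cite{AS} for two colours, and by Norin and Rahman~\cite{NR} for three.

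We answer Question~\ref{que} in full. Write $\N=\{1,2,\dots\}$, and for $l\ge k$ let
$$N(k,l)=\max_{m\in\N}\ \frac{mk^2l^2}{2(l^2+m^2k^2)}.$$

\begin{thm}\label{thm:main}
For every $\eps>0$ there exists $k_0=k_{\ref{thm:main}}(\eps)$ such that for all $l\ge k\ge k_0$,
$$(1-\eps)N(k,l)\le f(k,l)\le(1+\eps)N(k,l).$$
\end{thm}

With $x=mk/l$, the expression being maximized equals $kl/(2x+2/x)$. The maximum is attained when $m(m-1)\le l^2/k^2\le m(m+1)$, and then $1/2\le x^2\le2$. Consequently
$$\frac{\sqrt2}{6}\,kl\le N(k,l)\le\frac14\,kl.$$
Equality holds on the right when $k$ divides $l$, and $N(k,l)/kl\to1/4$ as $l/k\to\infty$. In the corresponding colouring, the blue graph consists of $m$ disjoint copies of a random graph.

Let $\sigma(G)$ denote the largest order of a topological clique in $G$. Theorem~\ref{thm:main} yields a Nordhaus--Gaddum inequality, which is tight for $G(n,1/2)$.

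\begin{cor}
Every graph $G$ on $n$ vertices satisfies $\sigma(G)+\sigma(\overline G)\ge(4-o(1))\sqrt n$.
\end{cor}

\begin{proof}
Let $k=\max\{\sigma(G)+1,k_0\}$ and $l=\max\{\sigma(\overline G)+1,k_0\}$, and assume by symmetry that $k\le l$. Then $n<f(k,l)\le(1+\eps)kl/4\le(1+\eps)(k+l)^2/16$.
\end{proof}

Section~\ref{sec:outline} reduces the upper bound in Theorem~\ref{thm:main} to three lemmas, whose proofs occupy Sections~\ref{sec:embed}--\ref{sec:increment}. The lower bound is established in Section~\ref{sec:tight}.

\section{Proof outline}\label{sec:outline}

We first collect our tools, and then combine them to obtain the upper bound.

\subsection{Tools}

\subsubsection*{Density and connectivity}

A graph with at least $2q$ vertices is \emph{$q$-linked} if any $q$ disjoint pairs of vertices can be joined by $q$ disjoint paths. We need the following known results.

\begin{thm}\label{thm:known}\leavevmode
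\begin{enumerate}
\item[(a)] \textup{(Mader~\cite{Mader})} Every graph of average degree at least $4q$ has a $q$-connected subgraph.
\item[(b)] \textup{(Thomas and Wollan~\cite{TW})} Every $10q$-connected graph is $q$-linked.
\item[(c)] \textup{(\cite{KS,KO})} For large $k$, every graph of average degree at least $k^2$ contains a $TK_k$.
\end{enumerate}
\end{thm}

\subsubsection*{Limits of colourings}

A \emph{graphon} is a symmetric Borel function $W:[0,1]^2\to[0,1]$. We think of $W$ as the density of blue edges, and always set $W(x,x)=1/2$. The Lebesgue measure of $A\subseteq[0,1]$ is denoted by $|A|$. For $x\in[0,1]$, let
\begin{align*}
R(x)&=\{z:W(x,z)<1\},& r(x)&=\{z:W(x,z)=0\},\\
B(x)&=\{z:W(x,z)>0\},& b(x)&=\{z:W(x,z)=1\}.
\end{align*}
Thus $x$ sees some red on $R(x)$ and only red on $r(x)$, and similarly for blue. We call $x$ \emph{sparse} if $|B(x)|\le1/2$, and write $\Sigma$ for the set of sparse points.

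A set $X\subseteq[0,1]$ is \emph{generic} if the following holds. Whenever $A$ is an intersection of finitely many of the sets $\Sigma$, $[0,1]\setminus\Sigma$, $r(x)$ and $b(x)$ with $x\in X$, we have $|A|>0$ if and only if $A\cap X\ne\emptyset$. A finite non-empty set $I\subseteq X$ is a \emph{red clique} if $W(x,y)=0$ for all distinct $x,y\in I$. It is a \emph{blue clique} if $W(x,y)=1$ for all such pairs.

For $P,Q>0$, a \emph{$(P,Q)$-limit} consists of a graphon $W$, a generic set $X$, and numbers $\omega_x\in[0,1]$ for $x\in X$, satisfying the following two conditions.
\begin{itemize}
\item[(R)] Let $I$ be a red clique with $|R(x)|>0$ for all $x\in I$. If $Z_x\subseteq R(x)$ are disjoint measurable sets and $\mu_x\ge0$ satisfy $\omega_x\mu_x^2\le|Z_x|$ for $x\in I$, then $\sum_{x\in I}\mu_x\le Q^{-1/2}$.
\item[(B)] Let $I$ be a blue clique with $|B(x)|>0$ for all $x\in I$. If $Z_x\subseteq B(x)$ are disjoint measurable sets and $\mu_x\ge0$ satisfy $(1-\omega_x)\mu_x^2\le|Z_x|$ for $x\in I$, then $\sum_{x\in I}\mu_x\le P^{-1/2}$.
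\end{itemize}

Informally, $\omega_x$ is the blue density among the vertices whose neighbourhoods resemble that of $x$. If $\mu_x\sqrt{2n}$ of these become branch vertices of a red subdivision, then they span about $\omega_x\mu_x^2n$ blue edges. Each such edge is to be replaced by a red path of length two through $Z_x$. The next lemma makes this rigorous.

\begin{restatable}{lem}{limitlemma}\label{lem:limit}
Let $P,Q>0$. Suppose that there is a sequence of triples $(k,l,n)$ with $n<f(k,l)$ along which $n\to\infty$, $2n/k^2\to P$ and $2n/l^2\to Q$. Then a $(P,Q)$-limit exists.
\end{restatable}

The formula for $N(k,l)$ comes from solving the limit problem.

\begin{restatable}{lem}{optlemma}\label{lem:opt}
If $P\ge Q>0$ and a $(P,Q)$-limit exists, then $mQ+P/m\le1$ for some $m\in\N$.
\end{restatable}

\subsubsection*{Small pieces}

When $l$ is much larger than $k$, the blue density tends to zero and the graphon carries no information. We then split the blue graph into pieces on $O(k^2)$ vertices.

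\begin{restatable}{lem}{piecelemma}\label{lem:piece}
For all $C\ge1\ge\eps>0$ there exists $M=M_{\ref{lem:piece}}(C,\eps)$ such that the following holds for all sufficiently large $k$. If $G$ is a non-null graph with maximum degree at most $Ck^2$ and no $TK_k$, then there is a non-empty set $A\subseteq V(G)$ with $|A|\le Mk^2$ such that at most $\eps k^2|A|$ edges have exactly one end in $A$.
\end{restatable}

Reductions to dense subgraphs for topological cliques go back to Koml\'os and Szemer\'edi~\cite{KS}. Our proof uses a dichotomy between small pieces and much denser minors, of the kind employed by Norin, Postle and Song~\cite{NPS}. Like Norin and Turcotte~\cite{NT}, we remove the vertices of large degree and then iterate the dichotomy to obtain many disjoint pieces.

\subsection{Deriving the upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We distinguish two ranges of $l/k$.

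\medskip
\noindent{\bf Case 1:} $l\le Kk$, where $K$ is an arbitrary constant.

Suppose that for some $\eps>0$ there is a sequence of such pairs with $k\to\infty$ and $f(k,l)>(1+\eps)N(k,l)$. Let $n=\lfloor(1+\eps)N(k,l)\rfloor$. Passing to a subsequence, we have $2n/k^2\to P$ and $2n/l^2\to Q$ with $P\ge Q>0$. For every $m\in\N$,
$$m\cdot\frac{2n}{l^2}+\frac1m\cdot\frac{2n}{k^2}=n\cdot\frac{2(l^2+m^2k^2)}{mk^2l^2}\ge\frac{n}{N(k,l)}.$$
Hence $mQ+P/m\ge1+\eps$ for every $m$, contrary to Lemmas~\ref{lem:limit} and~\ref{lem:opt}.

\medskip
\noindent{\bf Case 2:} $l\ge Kk$, where $K$ is large in terms of $\eps$.

Since $N(k,l)/kl\to1/4$ as $l/k\to\infty$, it is enough to show that $f(k,l)\le n:=\lceil(1+\eps)kl/4\rceil$ for $0<\eps<1$. Let $\delta=\eps/100$ and $M=\max\{M_{\ref{lem:piece}}(1/\delta,\delta^3),1/\delta\}$. Take $K$ and $k$ large in terms of these, and note that $k^2\le4n/K$ and $l\le4n/k$. Consider a colouring of $K_n$ with no blue $TK_k$.

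Discard the vertices of blue degree more than $k^2/\delta$. By Theorem~\ref{thm:known}(c) there are at most $\delta n$ of them. Repeated use of Lemma~\ref{lem:piece} partitions the rest into parts of size at most $Mk^2$, with at most $\delta^3k^2n$ blue edges between different parts. Discard the at most $2\delta n$ vertices incident with more than $\delta^2k^2$ of these edges. Merge what remains of the parts into blocks $V_1,V_2,\dots$ of sizes between $Mk^2$ and $2Mk^2$, discarding fewer than $Mk^2\le\delta n$ further vertices. The blocks cover at least $(1-4\delta)n$ vertices.

We choose sets $S_i\subseteq V_i$ in order. Let $V_i'$ consist of the vertices of $V_i$ with at most $\delta k$ blue neighbours in $S_1\cup\dots\cup S_{i-1}$. If $|V_i'|<k^2$, let $S_i=\emptyset$. Otherwise let $s_i=\lfloor(4-\delta)|V_i'|/k\rfloor$, so that $k\le s_i\le8Mk$. By Case~1,
$$f(k,s_i)\le(1+\delta/4)ks_i/4\le|V_i'|.$$
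Thus $V_i'$ contains a red $TK_{s_i}$. Let $S_i$ be its set of branch vertices. Every blue edge in $S_i$ corresponds to a path with an internal vertex in $V_i'$, so $S_i$ spans at most $|V_i'|$ blue edges.

Let $S=\bigcup_iS_i$, so that $|S|\le4n/k$. Counting blue edges from $S$ to other blocks gives
$$\sum_i|V_i\setminus V_i'|\le\frac{\delta^2k^2|S|}{\delta k}\le4\delta n.$$
If $S_i=\emptyset$ then $|V_i'|<\delta|V_i|$. Hence the sets $V_i'$ with $S_i\neq\emptyset$ cover at least $(1-9\delta)n$ vertices, and
$$|S|\ge(1-10\delta)\frac{4n}{k}\ge(1+10\delta)l.$$
Moreover, $S$ spans at most $n+\delta k|S|\le(1+4\delta)n$ blue edges. By averaging, some $l$-element subset $S'$ of $S$ spans at most $(1-\delta)n$ blue edges. Any two vertices of $S'$ have at least $n-l-2k^2/\delta\ge(1-\delta)n$ common red neighbours outside $S'$. Greedily replacing the blue edges in $S'$ by red paths of length two gives a red $TK_l$.
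\end{proof}

\section{Building a subdivision from a limit}\label{sec:embed}

The goal of this section is the following lemma.

\limitlemma*

We use standard facts about graph limits (see~\cite{Lovasz}). Identify the vertices of $K_n$ with consecutive intervals of length $1/n$, so that the blue graph becomes a function $W_n:[0,1]^2\to\{0,1\}$. Any sequence of colourings with $n\to\infty$ has a subsequence which, after relabelling the vertices, converges to a graphon $W$ in cut norm:
$$\sup_{A,A'}\left|\int_{A\times A'}(W_n-W)\right|\to0.$$
Choose a bounded number of points independently and uniformly from prescribed sets of positive measure. By the counting lemma, the colouring which $W_n$ induces on them converges in distribution to the one in which, given the points, each pair $uv$ is independently blue with probability $W(u,v)$.

A fixed measurable set differs from a set of vertices by measure $o(1)$, and disjoint sets have disjoint approximations. We will not distinguish a set from its approximation.

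\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Take colourings of $K_n$ with no blue $TK_k$ and no red $TK_l$, and assume that they converge to $W$ as above. Let $X$ consist of countably many independent uniform points of $[0,1]$. Almost surely $X$ is generic.

Let $D_j(x)$ be the dyadic interval of length $2^{-j}$ containing $x$. Apply the Lebesgue differentiation theorem to $W$ and to the $L^1$-valued map $x\mapsto W(x,\cdot)$. Almost surely, for all distinct $x,y\in X$, the mean of $W$ on $D_j(x)\times D_j(y)$ tends to $W(x,y)$ as $j\to\infty$, and
$$\delta_j(x):=2^j\int_{D_j(x)}\|W(u,\cdot)-W(x,\cdot)\|_1\,du\to0.$$
Fix such an $X$. By a diagonal argument we may restrict $j$ to an infinite set along which the mean of $W$ on $D_j(x)^2$ converges for every $x\in X$. Let $\omega_x$ be its limit. We verify (B), as (R) follows by exchanging the colours.

Suppose that (B) fails for a blue clique $\{x_1,\dots,x_m\}$, sets $Z_i$ and numbers $\mu_i>0$. Write $q_i=1-\omega_{x_i}$. Since $|B(x_i)|>0$, we may slightly decrease the $\mu_i$ and slightly alter the $Z_i$ so that, for some $0<\theta<1/10$ and all $i$,
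\begin{equation}\label{e:slack}
|Z_i|\ge\theta,\qquad W(x_i,\cdot)\ge\theta\text{ on }Z_i,\qquad(q_i+3\theta)\mu_i^2\le(1-2\theta)|Z_i|,
\end{equation}
while $\mu:=\sum_i\mu_i$ satisfies $(1-\theta)\mu>P^{-1/2}$.

Fix $j_0$ such that the intervals $Y_i=D_{j_0}(x_i)$ are disjoint, $\delta_{j_0}(x_i)\le\theta^8$ for all $i$, and the mean of $1-W$ on $Y_i\times Y_{i'}$ is at most $\theta^8$ for $i\ne i'$. Let $\alpha=2^{-j_0}$. For large $n$, convergence in cut norm gives a blue edge between
\begin{itemize}
\item[(i)] any $\theta^4n$ vertices of $Z_i$ and any $\theta^2\alpha n$ vertices of $Y_i$, and
\item[(ii)] any $\theta^2\alpha n$ vertices of $Y_i$ and any $\theta^2\alpha n$ vertices of $Y_{i'}$, for $i\ne i'$.
\end{itemize}
Indeed, the corresponding integrals of $W$ are at least $(\theta^7-\theta^8)\alpha$ and $(\theta^4-\theta^8)\alpha^2$.

Let $\xi=\min\{\theta/3,\theta^4\alpha/(24\mu^2)\}$. Choose a large integer $h$, then a large $j\ge j_0$, and finally let $n$ be large. Put $t_i=\lfloor\mu_i\sqrt{2n}\rfloor$ and $t=\sum_it_i$. For each $i$, independently choose a uniformly random sequence of $t_i$ distinct vertices in $D_j(x_i)$. These are the branch vertices of \emph{class} $i$.

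\medskip
\noindent{\bf Joining most pairs.}
Using a proper edge-colouring of $K_{t_i}$ fixed in advance, split all but $O(ht_i)$ of the pairs in class $i$ into \emph{groups} of $h$ disjoint pairs. Let $h_i=\lceil(q_i+2\theta)h\rceil$. Assign disjoint sets of $h_i$ vertices of $Z_i$ to these groups, uniformly at random and independently of the branch vertices. By~\eqref{e:slack}, this uses at most a $(1-\theta)$-fraction of $Z_i$. A group \emph{succeeds} if its assigned set contains no branch vertex, and its red pairs have distinct common blue neighbours in this set.

We claim that each group fails with probability at most $\xi$. Its assigned set contains a branch vertex with probability $o(1)$, and by the counting lemma we may analyse the rest of the experiment in $W$. By Markov's inequality and~\eqref{e:slack}, with probability at least $1-4hh_i\delta_j(x_i)/\theta^2$ we have $W(u,z)\ge\theta/2$ for all $2h$ branch points $u$ and all $h_i$ assigned points $z$. The number of red pairs in the group is binomial, with success probability tending to $q_i$ as $j\to\infty$. It therefore exceeds $(q_i+\theta)h$ with probability at most $\xi/3$.

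If neither exceptional event occurs, choose the common neighbours greedily. Each red pair has at least $\theta h$ unused candidates, and each of these is independently a common blue neighbour with probability at least $\theta^2/4$. The greedy choice thus fails with probability at most $h(1-\theta^2/4)^{\theta h}$. The claim follows from the choice of $h$ and $j$.

A pair of branch vertices from different classes is also red with probability at most $\xi$. Call a pair of branch vertices \emph{outstanding} if it is red and does not lie in a successful group. The expected number of outstanding pairs is at most $\xi t^2$.

Call a vertex of $D_j(x_i)$ \emph{bad} if it has fewer than $\theta^2n/2$ blue neighbours in $Z_i$. For every $A\subseteq D_j(x_i)$ we have
$$\int_{A\times Z_i}W\ge\theta^2|A|-2^{-j}\delta_j(x_i).$$
As $\delta_j(x_i)<\xi\theta^2/2$, convergence in cut norm shows that at most a $\xi$-fraction of $D_j(x_i)$ is bad.

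Let $V_0$ be the set of vertices which are neither branch vertices nor assigned to a group. By Hoeffding's inequality, with probability $1-o(1)$ every $Y_i$ has at least $\theta\alpha n/2$ vertices in $V_0$, and every vertex of $D_j(x_i)$ which is not bad has at least $\theta^3n/3$ blue neighbours in $Z_i\cap V_0$. By Markov's inequality there is an outcome with these properties in which at most $3\xi t\le\theta t$ branch vertices are bad and at most $3\xi t^2\le\theta^4\alpha n/4$ pairs are outstanding. Fix this outcome and discard the bad branch vertices.

\medskip
\noindent{\bf Joining the outstanding pairs.}
We join these one at a time, using at most four internal vertices of $V_0$ for each. Let $u,v$ be the next pair, from classes $i$ and $i'$. At most $\theta^4\alpha n$ vertices of $V_0$ have been used, and we call the others \emph{available}.

The vertex $u$ has at least $\theta^4n$ available blue neighbours in $Z_i$, and $Y_i$ has more than $3\theta^2\alpha n$ available vertices. By~(i), fewer than $\theta^2\alpha n$ of the latter have no blue neighbour among the former. The same holds for $v$, $Z_{i'}$ and $Y_{i'}$. If $i=i'$, this gives a blue walk of length four from $u$ to $v$ through available vertices. If $i\ne i'$, then~(ii) gives such a walk of length five. In either case the walk contains the required path.

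We have found a blue topological clique of order at least $(1-\theta)t$. Since $(1-\theta)t/k\to(1-\theta)\mu\sqrt P>1$, this is a contradiction.
\end{proof}

\section{The limit problem}\label{sec:opt}

We next determine which limits can occur.

\optlemma*

\begin{proof}
Suppose instead that
\begin{equation}\label{e:Q}
Q>\frac{m-P}{m^2}\qquad\text{for all }m\in\N.
\end{equation}
Taking $m=1$ shows that $P>1/2$. For $x\in X$ write $\beta_x=|B(x)|$ and $\rho_x=|r(x)|=1-\beta_x$. Condition (B) for $I=\{x\}$ gives
\begin{equation}\label{e:single}
\omega_x\le1-P\beta_x,
\end{equation}
which is also trivially true if $\beta_x=0$.

Inclusions between subsets of $[0,1]$ are understood up to null sets. Since Lebesgue measure is atomless, we can specify the sets $Z_x$ in (R) by giving each $x$ fractions of finitely many subsets of $R(x)$, provided the fractions sum to at most one at almost every point. By genericity, if $I$ is a maximal red clique then $\bigcap_{x\in I}r(x)$ is null.

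\medskip
\noindent{\bf Case 1:} $P>1$.

By~\eqref{e:single}, every $x\in X$ satisfies $\rho_x>0$ and $\omega_x\le\rho_x$. Condition (R) for $I=\{x\}$ then shows that $\omega_x>0$, so $\beta_x<1/P$. In a red clique of size $m$ we can give each $x$ a $1/m$-fraction of $r(x)$ and take $\mu_x=m^{-1/2}$. Thus $m\le1/Q$, and there is a maximal red clique $I$.

Let $m=|I|$. The sets $B(x)$ with $x\in I$ cover $[0,1]$, so $\sum_{x\in I}\beta_x\ge1$ and $m>P$. Almost every point lies in at most $m-1$ of the sets $r(x)$. We may therefore give each $x\in I$ a $1/(m-1)$-fraction of $r(x)$ and take
$$\mu_x=\frac{\psi(\beta_x)}{\sqrt{m-1}},\qquad\text{where}\quad\psi(u)=\sqrt{\frac{1-u}{1-Pu}}.$$
As $P>1$, the function $\log\psi$, and hence also $\psi$, is increasing and convex on $[0,1/P)$. By Jensen's inequality,
$$Q^{-1/2}\ge\sum_{x\in I}\mu_x\ge\frac{m\,\psi(1/m)}{\sqrt{m-1}}=\frac{m}{\sqrt{m-P}},$$
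contrary to~\eqref{e:Q}.

\medskip
\noindent{\bf Case 2:} $1/2<P\le1$.

Let $\eta=1/\max\{2-P,4-4P\}$ and $w_x=\eta\omega_x$. Say that a point $x$ which receives a set $Z_x$ \emph{earns} $\mu$ if $w_x\mu^2\le|Z_x|$. By~\eqref{e:Q} for $m=1,2$ we have $Q^{-1/2}<2\sqrt\eta$. So (R) implies that the members of a red clique always earn less than $2$ in total.

Let $g(u)=\eta(1-Pu)$, so that $w_x\le g(\beta_x)$ by~\eqref{e:single}. The function $g$ is affine and decreasing, with $g(0)\le1$, $g(1/2)\le1/2$ and $g(1)\le1/4$. In particular,
\begin{equation}\label{e:g}
g(1/2+c)\le\frac{1-c}2\qquad\text{for }0\le c\le1/2.
\end{equation}
Let $u_0=\max\{1/2,1/(3P)\}<1$. Then $g(u_0)\le1-u_0$. This is clear if $P\ge2/3$. Otherwise $g(u_0)\le\frac1{6(1-P)}\le1-\frac1{3P}$, the last inequality being equivalent to $(2P-1)(3P-2)\le0$. Hence $g(u)\le1-u$ on $[0,u_0]$.

Call $x\in X$ \emph{strong} if $\rho_x>0$ and $w_x\le\rho_x$, and \emph{weak} otherwise. A strong point $x$ earns $\sqrt a$ from a set of measure $a\rho_x$. Every $x\in X$ with $\beta_x\le u_0$ is strong. Thus sparse points of $X$ are strong, and every weak point $y$ has $\beta_y>u_0\ge1/2$ and $w_y\le1/2$.

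\medskip
\noindent{\bf Claim 1.} \emph{If $y$ is weak and $z\in X\cap b(y)$, then $z$ is sparse and $w_y\le g(\beta_y+\beta_z)$.}

Note that $\beta_z>0$ by genericity. Let $t=P\beta_y$ and $v=\min\{t,1/2,\sqrt{P\beta_z}\}$. Apply (B) to $\{y,z\}$, giving $z$ a subset of $B(z)$ of measure $v^2/P$ with $\mu_z=v/\sqrt P$, and giving $y$ the rest of $B(y)$. We obtain
\begin{equation}\label{e:pair}
(1-\omega_y)(1-v)^2\ge t-v^2.
\end{equation}

Suppose that $v=1/2$ or $v=t$. Then~\eqref{e:pair} gives $1-\omega_y\ge4t-1$, where in the second case we use $t/(1-t)\ge4t-1$. So $w_y\le2\eta(1-2P\beta_y)$. The affine function $2\eta(1-2Pu)$ is negative at $u=1$. At $u=u_0$ it is at most $g(u_0)\le1-u_0$, because $Pu_0\ge1/3$. It follows that $\beta_y<1$ and $w_y\le1-\beta_y$, which is impossible as $y$ is weak.

Therefore $v=\sqrt{P\beta_z}<\min\{t,1/2\}$, and so $\beta_z<1/2$. Moreover,
$$t-v^2-(t+v^2)(1-v)^2=v(2-v)(t-v)+v^3(1-v)\ge0.$$
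By~\eqref{e:pair} we get $1-\omega_y\ge t+v^2=P(\beta_y+\beta_z)$, proving the claim.

\medskip
By Claim~1 and genericity, every weak point $y$ satisfies $b(y)\subseteq\Sigma$. So $R(y)$ contains $[0,1]\setminus\Sigma$, which has positive measure since it contains $y$. In particular $|R(x)|>0$ for all $x\in X$, as (R) requires.

Red cliques have bounded size. Indeed, four strong points would earn $1/2$ each from a quarter of their sets $r(x)$, while $m$ weak points sharing $[0,1]\setminus\Sigma$ equally earn $\sqrt{2m(1-|\Sigma|)}$ in total. Hence every red clique extends to a maximal one.

Every maximal red clique contains a weak point. Otherwise its size $m$ is at least two, and giving each member $x$ a $1/(m-1)$-fraction of $r(x)$ earns $m/\sqrt{m-1}\ge2$.

\medskip
\noindent{\bf Claim 2.} \emph{No red clique contains two sparse points.}

Suppose that $\{x_1,\dots,x_j\}$, with $j\ge2$, is maximal among red cliques of sparse points. Let $A=\bigcap_ir(x_i)$ and $a=|A|$. By genericity $A\cap\Sigma$ is null, so $A\subseteq R(y)$ for every weak $y$. Extend $\{x_1,\dots,x_j\}$ to a maximal red clique $I$, and let $y\in I$ be weak. Recall that $\rho_{x_i}\ge1/2$.

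If $a\le1/4$, give $A$ to $y$, and give each $x_i$ a $1/(j-1)$-fraction of $r(x_i)\setminus A$. The total earned is at least
$$\frac{j}{\sqrt{j-1}}\sqrt{1-2a}+\sqrt{2a}\ge2\sqrt{1-2a}+\sqrt{2a}\ge2,$$
where the last inequality follows by concavity from the cases $a=0$ and $a=1/4$. So we may choose $Z\subseteq A$ with $|Z|=1/4$. Half of $r(x_i)\setminus Z$ has measure at least $\rho_{x_i}/4$, and so earns $1/2$ for $x_i$. There are three possibilities.
\begin{itemize}
\item $I=\{x_1,x_2,y\}$. Give $x_i$ half of $r(x_i)\setminus Z$ for $i=1,2$, and give $y$ all of $Z$ and half of $r(y)$. This is allowed because $r(x_1)\cap r(x_2)\cap r(y)$ is null. The point $y$ receives measure $1/4+\rho_y/2$, which is at least $g(\beta_y)$ by~\eqref{e:g}. Thus $y$ earns $1$.
\item $I\setminus\{x_1,x_2,y\}$ contains a weak point $y'$. Treat $x_1,x_2$ as before. Give each of $y,y'$ half of $Z$, from which it earns $1/2$.
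\item $I\setminus\{x_1,x_2,y\}$ contains a strong point $y'$. Give $y'$ a quarter of $r(y')$, and give $y$ half of $Z$. For $i=1,2$, give $x_i$ an eighth of $Z$ and three eighths of $r(x_i)\setminus Z$, of total measure $3\rho_{x_i}/8-1/16\ge\rho_{x_i}/4$. Each of the four points earns $1/2$.
\end{itemize}
In each case the total earned is $2$. This contradiction proves the claim.

\medskip
By Claim~2 and genericity, every sparse $z\in X$ satisfies $\Sigma\subseteq B(z)$, so $\beta_z\ge|\Sigma|$. In particular $|\Sigma|\le1/2$. For a weak point $y$ let $c_y=|b(y)|$, so that $c_y\le|\Sigma|$. Then
\begin{equation}\label{e:weak}
w_y\le g(\beta_y+c_y)\le\frac{1-c_y}2=\frac{|R(y)|}2.
\end{equation}
The first inequality follows from~\eqref{e:single} if $c_y=0$, and from Claim~1 otherwise. The second follows from~\eqref{e:g}.

Let $I$ be a maximal red clique, chosen to contain a sparse point $x$ if $|\Sigma|>0$, and let $y\in I$ be weak. By~\eqref{e:weak}, a weak point $y$ earns $1$ from half of $R(y)$. Hence $y$ is the only weak point of $I$.

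Suppose first that $|\Sigma|=0$, so $|R(y)|=1$. If $I=\{y\}$, then $\beta_y=1$ and $w_y\le1/4$, so $y$ alone earns $2$. Otherwise $I$ contains a strong point $y'$. It is not sparse, so $\rho_{y'}<1/2$. Giving $r(y')$ to $y'$ and the rest of $[0,1]$ to $y$ earns $1$ for each.

Thus $|\Sigma|>0$ and $x\in I$. If $I$ has a third point $y'$, then $y'$ is strong, and $\rho_{y'}<1/2$ by Claim~2. Give $x$ a quarter of $r(x)$ and give $y'$ a quarter of $r(y')$, so that each earns $1/2$. As $\rho_x\le1-|\Sigma|\le1-c_y$, the part of $R(y)$ left for $y$ has measure at least
$$\frac34(1-c_y)-\frac18\ge\frac{1-c_y}2.$$
By~\eqref{e:weak}, $y$ earns $1$, which is again a contradiction.

It remains to consider $I=\{x,y\}$. Let $c=|b(x)\cap b(y)|\le c_y$. The sets $B(x)$ and $B(y)$ cover $[0,1]$ and overlap in measure at least $c$, so $\beta_x+\beta_y\ge1+c$. By~\eqref{e:weak} and~\eqref{e:g},
$$w_x+w_y\le g(\beta_x)+g(\beta_y+c)\le2g(1/2+c)\le1-c.$$
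Each of $R(x)$ and $R(y)$ has measure at least $1/2$, and their union has measure $1-c$. They therefore have disjoint subsets of measure $(1-c)/2$. By convexity of $w\mapsto w^{-1/2}$, these earn
$$\sqrt{\frac{1-c}{2}}\left(w_x^{-1/2}+w_y^{-1/2}\right)\ge2.$$
This final contradiction proves the lemma.
\end{proof}

\section{Contracting a random forest}\label{sec:increment}

The last ingredient of the upper bound is the following.

\piecelemma*

If all small sets have many outgoing edges, then a random walk spreads out quickly. We contract a forest whose branches behave like random walks. Few edges become parallel, and so the result is a much denser minor with small branch sets.

\begin{proof}
Let $d=k^2$ and $\Gamma=C/\eps$. The constants $c_1,c_2$ below depend only on $C$ and $\eps$. Let $L$ be an integer which is large in terms of $C$ and $\eps$, let $M=(4L+1)^4$, and let $k$ be large. Suppose that $G$ has $n$ vertices and no set $A$ as in the statement. Then all degrees lie between $\eps d$ and $Cd$.

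\medskip
\noindent{\bf Random walks.}
Let $p_h(u,v)$ be the probability that the simple random walk from $u$ is at $v$ after $h$ steps. Clearly $p_h(u,v)\le1/(\eps d)$ for $h\ge1$. With $\lambda=1-1/(2\Gamma^2)$, we claim that
\begin{equation}\label{e:walk}
p_{h+1}(u,v)\le\frac{c_1}d\left(\lambda^h+\frac1M\right)\qquad\text{for }h\ge1.
\end{equation}
This follows by a standard truncation argument (compare~\cite{GMT}), which we include.

Let $T\phi(v)$ be the average of $\phi$ over the neighbours of $v$. The operator $T$ is self-adjoint for the inner product $\langle\phi,\phi'\rangle=\sum_v\deg(v)\phi(v)\phi'(v)$. Let $U$ be a set of at most $Md$ vertices. Every $A\subseteq U$ has at least $\Gamma^{-1}\sum_{v\in A}\deg(v)$ outgoing edges. The local Cheeger inequality~\cite{Chung} states that this implies $\langle\phi,T\phi\rangle\le\lambda\|\phi\|^2$ for all $\phi$ supported on $U$. Since $T$ has non-negative entries, its compression to $U$ has norm at most $\lambda$.

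Fix $u$ and let $\phi_h(v)=p_h(u,v)/\deg(v)$, so that $\phi_{h+1}=T\phi_h$. Let $\tau=2/(\eps Md^2)$ and $\psi_h=\max\{\phi_h-\tau,0\}$. Each $\psi_h$ is supported on at most $Md/2$ vertices, and $\psi_{h+1}\le T\psi_h$. Hence
$$\|\psi_{h+1}\|^2\le\langle\psi_{h+1},T\psi_h\rangle\le\lambda\|\psi_{h+1}\|\|\psi_h\|.$$
As $\|\psi_1\|\le1/(\eps d)$, we get $\|\psi_h\|\le\lambda^{h-1}/(\eps d)$. By the Cauchy--Schwarz inequality,
$$\phi_{h+1}(v)\le\tau+T\psi_h(v)\le\tau+\frac{\|\psi_h\|}{\eps d},$$
and~\eqref{e:walk} follows.

\medskip
\noindent{\bf The forest.}
Give each vertex an independent uniform level in $\{1,\dots,L\}$. The \emph{candidates} of $v$ are its neighbours whose level is one less than that of $v$. Given the levels, the vertices independently choose at most one parent each. If $v$ has at most $\deg(v)/(L-1)$ candidates, then each candidate is chosen with probability $(L-1)/\deg(v)$, and $v$ has no parent with the remaining probability. If $v$ has more candidates, it has no parent.

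This defines a spanning rooted forest. By Chebyshev's inequality, a vertex above level $1$ has a parent with probability $1-1/L-o(1)$ as $k\to\infty$. So the expected number of trees is at most $3n/L$. Also, any prescribed set of child--parent pairs forming a rooted forest occurs with probability at most $\prod1/\deg(v)$, where the product is over the children $v$. This is because the levels are compatible with probability at most $1/L$ per pair.

A path within a tree consists of $a$ steps towards the root followed by $a'$ steps away from it, where $0\le a,a'<L$. All but one of its vertices are children. A given path from $u$ to $u'$ therefore occurs with given $a,a'$ with probability at most $\Gamma$ times the probability that the random walk from $u$ follows it. Consequently,
$$\Pr[u\text{ and }u'\text{ lie in the same tree}]\le\Gamma\sum_{0\le a,a'<L}p_{a+a'}(u,u').$$
Thus the tree containing $u$ has expected size at most $\Gamma L^2$, and the ends of a given edge lie in the same tree with probability at most $\Gamma L^2/(\eps d)$.

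Fix an edge $uv$. If $u$ and $v$ lie in different trees, call every other edge between these two trees \emph{parallel} to $uv$. Such an edge gives a path from $u$ to $v$ consisting of that edge and $h$ forest edges, where $1\le h\le4L$. Given $h$, there are at most $(h+1)^3$ choices for the numbers of steps towards and away from the root in the two trees. All but two vertices of the path are children. So each configuration has probability at most $\Gamma Cd$ times the probability that the random walk follows the path. By~\eqref{e:walk} and the choice of $M$, the expected number of edges parallel to $uv$ is at most
$$\Gamma Cc_1\sum_{h=1}^{4L}(h+1)^3\left(\lambda^h+\frac1M\right)\le c_2.$$
We emphasize that $c_2$ does not depend on $L$.

By Markov's inequality, with probability at least $1/2$ the edge $uv$ joins two different trees, each of size at most $k$, and has at most $3c_2$ parallel edges. Let $J$ be the simple graph obtained from $G$ by deleting the trees of size more than $k$ and contracting the others. Its expected number of edges is at least $\eps dn/(4+12c_2)$, and its expected number of vertices is at most $3n/L$. As $L$ is large, in some outcome $|E(J)|>12d|V(J)|$.

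\medskip
\noindent{\bf The subdivision.}
By Theorem~\ref{thm:known}(a), $J$ has a $6k^2$-connected subgraph $J'$. We regard its vertices as trees of $G$, and choose $k$ of them, $T_1,\dots,T_k$. For $i=1,\dots,k$ in turn, choose a vertex $v_i\in T_i$ and $k-1$ previously unchosen trees $T_{ij}$ of $J'$, indexed by $j\ne i$, each containing a neighbour of $v_i$. This is possible because $T_i$ has at most $k$ vertices and is adjacent to at least $5k^2$ unchosen trees.

By Theorem~\ref{thm:known}(b), the graph $J'-\{T_1,\dots,T_k\}$ is $\binom k2$-linked. It thus contains disjoint paths from $T_{ij}$ to $T_{ji}$ for all $i<j$. These yield a $TK_k$ in $G$ with branch vertices $v_1,\dots,v_k$, a contradiction.
\end{proof}

\section{Tightness}\label{sec:tight}

We finish with the lower bound. It applies the counting argument of~\cite{EF,BC} to a disjoint union of random graphs.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
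We may assume that $\eps<1$. Let $m$ attain the maximum in the definition of $N=N(k,l)$, and let $p=m^2k^2/(l^2+m^2k^2)$. Then $1/3\le p\le2/3$, and
$$\frac{(1-p)k^2}2=\frac Nm,\qquad\frac{pl^2}{2m}=N.$$
In particular, $k^2/6\le N/m\le k^2/3$. Let $a=\lceil(1-\eps)N/m\rceil$ and $\delta=\eps/20$.

In $G(a,p)$, the number of edges spanned by a given set of $s$ vertices differs from $p\binom s2$ by more than $s^{3/2}\sqrt{\log k}$ with probability at most $2k^{-4s}$, by Hoeffding's inequality. There are at most $k^{2s}$ such sets. So for large $k$ there is a graph $F$ on $a$ vertices in which, for every $s$, the number of edges spanned by any $s$ vertices differs from $ps^2/2$ by at most $\delta s^2+k$. Colour $K_{ma}$ so that the blue graph consists of $m$ disjoint copies of $F$.

A blue $TK_k$ would lie in a single copy of $F$. The number of red edges between its branch vertices would be at least
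$$\frac{(1-p)k^2}2-\delta k^2-2k\ge(1-6\delta)\frac Nm-2k>a.$$
Each of these requires its own internal vertex in that copy, which is impossible.

Similarly, suppose that a red $TK_l$ has $s_i$ branch vertices in the $i$th copy. The number of blue edges between its branch vertices is at least
$$\sum_{i=1}^m\left(\left(\frac p2-\delta\right)s_i^2-k\right)\ge\left(\frac p2-\delta\right)\frac{l^2}m-mk\ge(1-6\delta)N-mk>ma,$$
which is again impossible. Hence $f(k,l)>ma\ge(1-\eps)N$.
\end{proof}

\end{document}
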